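\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\renewcommand{\d}{\text{\rm d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\newtheorem*{hyp}{Hypothesis S}
\numberwithin{equation}{section}

\title[The exponent in Littlewood's estimates]{The exponent in Littlewood's estimates: \\ prime conductors and arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{11M38, 11G20, 11T24, 11N25}
\keywords{Quadratic $L$-functions, argument function, extreme values, hyperelliptic ensemble, Dickson polynomials, shifted primes.}

\begin{abstract}
For a quadratic $L$-function over $\F_q[x]$ whose conductor has degree $d$, Littlewood's estimates give the upper bound $O(d/\log d)$ for the logarithm of the modulus and for the argument on the critical circle. The model of Farmer, Gonek and Hughes predicts maxima of order $\sqrt{d\log d}$. We construct prime conductors for which both quantities reach the order $d/(\log d)^2$. We also show that the prediction fails in every large genus, where the order $d^{3/4}/\log d$ is reached. Assuming a standard hypothesis on smooth shifted primes, we prove that the maximum over the ensemble is $d^{1-o(1)}$ in almost every genus. The results extend to all antiderivatives of the argument.
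\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Littlewood \cite{L} deduced from the Riemann hypothesis that $\log|\zeta(\tfrac12+it)|$ and $|S(t)|$ are at most a constant times $\log t/\log\log t$. Only the constants have been lowered since then \cite{CCM, CS}. The truth is believed to be much smaller: Farmer, Gonek and Hughes \cite{FGH} conjecture that both maxima up to height $T$ have order $\sqrt{\log T\log\log T}$, and they make similar predictions for families of $L$-functions. The lower bounds of Bondarenko and Seip \cite{BS} are close to this size. The basic problem is to decide which power of the logarithm of the conductor is the right one, $1$ or $\tfrac12$.

\smallskip

Carneiro, Darbar, Das, Ismoilov and Ramos \cite{CDDIR} have recently established Littlewood's estimates in the hyperelliptic ensemble, with constants at least as good as those known for $\zeta(s)$. This paper studies the exponent in that setting.

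\subsection{Extreme values in the hyperelliptic ensemble}

\subsubsection{Setup}
Throughout, $q$ is a fixed power of an odd prime $p$, and constants may depend on $q$. For $d=2g+1$, let $\mathcal H_d$ be the set of monic square-free polynomials of degree $d$ in $\F_q[x]$. A monic irreducible polynomial is called a prime. For $D\in\mathcal H_d$ and $\chi_D=\big(\frac{D}{\cdot}\big)$, Weil's theorem gives real numbers $\theta_j$ such that
\begin{equation}\label{eq:L}
\mathcal L(u,\chi_D):=\sum_{f\ {\rm monic}}\chi_D(f)\,u^{\deg f}=\prod_{j=1}^{2g}\big(1-q^{1/2}e(-\theta_j)\,u\big),
\end{equation}
where $e(\theta)=e^{2\pi i\theta}$; see \cite{Ros}. Put $L(s,\chi_D)=\mathcal L(q^{-s},\chi_D)$. Let $S_0(\theta,\chi_D)$ be the argument function on the circle $u=q^{-1/2}e(\theta)$, and let $S_r(\theta,\chi_D)$, $r\geq1$, be its successive antiderivatives of mean zero. By \cite[Lemma 5]{CDDIR},
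\begin{equation}\label{eq:Sr}
S_r(\theta,\chi_D)=-\frac1{(r+1)!}\sum_{j=1}^{2g}\mathcal B_{r+1}(\theta-\theta_j),
\end{equation}
with $\mathcal B_{r+1}$ the periodic Bernoulli function. We measure extreme values by
\begin{align*}
M(D)&:=\max_\theta\,\log\big|\mathcal L\big(q^{-1/2}e(\theta),\chi_D\big)\big|,\\
M_r(D)&:=\min\Big\{\sup_\theta S_r(\theta,\chi_D),\ -\inf_\theta S_r(\theta,\chi_D)\Big\}.
\end{align*}
Thus $M_r(D)$ is large only if $S_r$ takes large values of both signs. Theorems 1--3 of \cite{CDDIR}, the first of which goes back to \cite{BCDGL, Flo}, give
\begin{equation}\label{eq:upper}
M(D)\le\Big(\frac{\log2}{2}+o(1)\Big)\frac{d}{\log_qd}\qquad{\rm and}\qquad M_r(D)\ll_r\frac{d}{(\log d)^{r+1}}.
\end{equation}
The ensemble has about $q^d$ members, so the reasoning of \cite{FGH} predicts
\begin{equation}\label{eq:FGH}
M(D),\ M_0(D)\ll\sqrt{d\log d}.
\end{equation}

There are classical exceptions to \eqref{eq:FGH}, for which we claim no novelty. Supersingular curves such as $y^2=x^{q^n}+x$ have zeros of multiplicity $\gg d/\log d$, and they attain the orders in \eqref{eq:upper}. Curves of this type underlie the large ranks of Tate and Shafarevich \cite{TS}, and Ulmer \cite[\S11]{U} shows that the corresponding rank bounds are sharp. These examples are special in two ways. Their conductors have $\gg d/\log d$ prime factors, and their degrees form a lacunary sequence. One might hope that \eqref{eq:FGH} survives for prime conductors, or in a typical genus. We show that it survives in neither case.

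\subsubsection{Prime conductors}
For prime $D$, Darbar and Maiti \cite{DM} used the resonance method to find central values with $\log L(\tfrac12,\chi_D)\gg\sqrt{d\log\log d/\log d}$, and Hossain \cite{H} has refined their result. On the whole critical circle we come within one logarithm of \eqref{eq:upper}.

\begin{theorem}\label{Thm1}
Let $n\ge3$ be odd and let $t$ be the odd one of the two integers $(q^n\pm1)/2$. Let $\omega\in\overline{\F}_q$ have multiplicative order $t^2$, and let $D$ be the minimal polynomial of $\omega+\omega^{-1}$ over $\F_q$. Then $D$ is a prime of odd degree $d=nt$ and, as $n\to\infty$ with $r\ge0$ fixed,
\begin{equation}\label{eq:prime}
M(D)\ge\Big(\frac18+o(1)\Big)\frac{d}{(\log_qd)^2},\qquad M_r(D)\ge\Big(\frac1{2(4\pi)^{r+1}}+o(1)\Big)\frac{d}{(\log_qd)^{r+2}}.
\end{equation}
Moreover, for each fixed $\sigma\in(\tfrac12,1)$,
\begin{equation}\label{eq:strip}
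\log L(\sigma,\chi_D)\sim\frac{(2d)^{2-2\sigma}}{8\,(\log_qd)^{3-2\sigma}}.
\end{equation}
\end{theorem}

So the exponent $1$ in \eqref{eq:upper} is optimal even for prime conductors. The power of $d$ in \eqref{eq:strip} is also the largest that the Riemann hypothesis allows. It is twice the power $1-\sigma$ suggested by Montgomery's conjecture for $\zeta(s)$ \cite{Mon}.

\subsubsection{Every genus}
The next result places no restriction on the degree.

\begin{theorem}\label{Thm2}
There is a constant $c=c(q)>0$ with the following property. For every large odd $d$ and every $W$ with $d^{1/2}\le W\le d^{3/4}$, at least $\exp(c\,d^2/W^2)$ polynomials $D\in\mathcal H_d$ satisfy
\begin{equation*}
M(D)\ge\frac{c\,W}{\log d}\qquad{\rm and}\qquad M_r(D)\ge W\Big(\frac{c}{\log d}\Big)^{r+1}\quad\text{for all }r\ge0.
\end{equation*}
\end{theorem}

Taking $W=d^{3/4}$, we see that \eqref{eq:FGH} fails by a power of $d$ in every large genus. Taking $W=d^{1/2}(\log d)^2$, we see that it fails for at least $\exp(c\,d/(\log d)^4)$ members of the ensemble.

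\subsubsection{Almost every genus}
To reach the exponent $1$ in many degrees we need rational primes $\ell$ for which $\ell-1$ is smooth. Call $\beta\in(0,1)$ \emph{admissible} if
\begin{equation*}
\#\big\{\ell\le y\ \text{prime}:\ \text{no prime factor of $\ell-1$ exceeds } y^\beta\big\}=y^{1-o(1)}\qquad(y\to\infty).
\end{equation*}
Baker and Harman \cite{BH} proved that $\beta=0.2961$ is admissible.

\begin{hyp}
Every $\beta\in(0,1)$ is admissible.
\end{hyp}

This conjecture goes back to Erd\H{o}s \cite{E}, and it follows from the Elliott--Halberstam conjecture; see \cite{G}. We understand that a proof has recently been announced \cite{O}. We have not examined it, so we keep the statement as an explicit assumption.

\begin{theorem}\label{Thm3}
Fix $\varepsilon\in(0,1)$ and an integer $r_0\ge0$. Call an odd integer $d$ \emph{extremal} if some $D\in\mathcal H_d$ satisfies
$$M(D)\ge d^{1-\varepsilon}\qquad{\rm and}\qquad M_r(D)\ge d^{1-\varepsilon}\quad(0\le r\le r_0).$$
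\begin{itemize}
\item[(i)] For all large $X$, at least $X^{0.7}$ odd integers $d\le X$ are extremal.
\item[(ii)] Under Hypothesis S, there is $\kappa_0>0$ such that all but $O(X^{1-\kappa_0})$ odd integers $d\le X$ are extremal.
\end{itemize}
\end{theorem}

Together with \eqref{eq:upper}, part (ii) determines the exponent. Under Hypothesis S, and for each fixed $r$,
$$\max_{D\in\mathcal H_d}M(D)=d^{1-o(1)}\qquad{\rm and}\qquad\max_{D\in\mathcal H_d}M_r(D)=d^{1-o(1)}$$
as the genus tends to infinity in a set of density one.

\smallskip

\noindent{\sc Remarks}: (i) Theorem \ref{Thm3}(ii) is the only conditional statement in the paper.

\smallskip

\noindent(ii) We do not locate the angle $\theta$ at which the large values occur. In particular, we do not improve the bounds of \cite{DM, H} at the central point itself.

\subsection{Lessons from the constructions}

\subsubsection{What remains open}
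Our constructions rely on the Frobenius map, so they do not contradict the conjectures of \cite{FGH} over number fields. They do show that an argument lowering Littlewood's exponent cannot carry over to function fields, even if it treats only prime conductors. We leave two questions unanswered.

\begin{question}[All genera]
Is $\max_{D\in\mathcal H_d}M(D)=d^{1-o(1)}$ as $d\to\infty$ through all odd integers?
\end{question}

\begin{question}[The last logarithm]
Is $M(D)=o(d/\log d)$ for prime $D$?
\end{question}

\subsubsection{Strategy}
In each proof we find one integer $k$ such that $D$ takes too many square values on $\F_{q^k}$. This gives a large Fourier coefficient of $\log|\mathcal L|$ and of every $S_r$.

For Theorems \ref{Thm1} and \ref{Thm3} we take $k=2n$ and compose with a Dickson polynomial of degree $t$. It sends about $tq^n/2$ points of $\F_{q^{2n}}$ into $\F_{q^n}$, all of whose elements are squares in the larger field. The usual contribution of the squares of primes is thereby multiplied by about $t/2$, and the composite can still be irreducible. Curves built from Dickson polynomials appear in \cite{TTV}. The amplification of Chebyshev's bias by elements with many square roots in a Galois group was used in \cite{FJ}.

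To adjust the genus in Theorem \ref{Thm3} we pull back by a rational function, as Li \cite{Li} does to produce central zeros. The degrees obtained fill short intervals after the multiples of integers modulo which $q$ has small order. A mean square estimate shows that these intervals cover almost all integers.

For Theorem \ref{Thm2} we multiply two polynomials whose values on $\F_{q^k}$ are conjugate, in the spirit of the constructions of Kummer curves with many points \cite{GV}. Choosing the two factors asymmetrically lets us reach every degree. We often add a $p$-th power to vary a polynomial without changing its derivative, a device used for instance in \cite{P}.

\section{Auxiliary results}

\subsection{From character sums to large values}
Let $\lambda_Q$ be the quadratic character of $\F_Q$, with $\lambda_Q(0)=0$. For $F\in\F_q[x]$ and $k\ge1$, define
$$\tau_k(F):=q^{-k/2}\sum_{\xi\in\F_{q^k}}\lambda_{q^k}\big(F(\xi)\big).$$
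We use Weil's bound in the following form \cite[Theorem 5.41]{LN}: if $G\in\F_Q[x]$ is square-free and non-constant, then
\begin{equation}\label{eq:weil}
\Big|\sum_{\xi\in\F_Q}\lambda_Q\big(G(\xi)\big)\Big|\le(\deg G-1)\,Q^{1/2}.
\end{equation}

Let $D\in\mathcal H_d$. If $\xi\in\F_{q^k}$ has minimal polynomial $P$, then $\lambda_{q^k}(D(\xi))=\chi_D(P)^{k/\deg P}$. The Euler product and \eqref{eq:L} therefore give
\begin{equation}\label{eq:explicit}
\tau_k(D)=-\sum_{j=1}^{2g}e(-k\theta_j),\qquad \log L(\sigma,\chi_D)=\sum_{k\ge1}\frac{\tau_k(D)}{k}\,q^{k(1/2-\sigma)}\quad(\sigma>\tfrac12).
\end{equation}

\begin{lemma}\label{lem:fourier}
For $D\in\mathcal H_d$, $k\ge1$ and $r\ge0$, we have
$$M(D)\ge\frac{|\tau_k(D)|}{2k}\qquad{\rm and}\qquad M_r(D)\ge\frac{|\tau_k(D)|}{(2\pi k)^{r+1}}.$$
\end{lemma}

\begin{proof}
Let $f$ be a real integrable function on $\R/\Z$ with mean zero and $f\le C$. The function $C-f$ is non-negative with mean $C$, so $|\widehat f(k)|\le C$. We apply this to $\log|\mathcal L(q^{-1/2}e(\theta),\chi_D)|$ and to $\pm S_r(\theta,\chi_D)$, which have mean zero. By \eqref{eq:L}, \eqref{eq:Sr} and \eqref{eq:explicit}, their $k$-th Fourier coefficients are $\tau_k(D)/(2k)$ and $\mp\tau_k(D)/(2\pi ik)^{r+1}$.
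\end{proof}

\subsection{Dickson polynomials}
For $t\ge1$, let $T_t\in\F_q[x]$ be the monic polynomial of degree $t$ with $T_t(z+z^{-1})=z^t+z^{-t}$.

\begin{lemma}\label{lem:dickson}
Let $p\nmid t$, and let $P\in\F_q[x]$ be square-free with $P(\pm2)\ne0$. Then $P\circ T_t$ is square-free. For $Q=q^k$ we have
\begin{equation}\label{eq:dickson}
2\,Q^{1/2}\,\tau_k(P\circ T_t)=\sum_{z^{Q-1}=1}\lambda_Q\big(P(z^t+z^{-t})\big)+\sum_{z^{Q+1}=1}\lambda_Q\big(P(z^t+z^{-t})\big).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the definition gives $t^2(T_t^2-4)=(x^2-4)(T_t')^2$. A multiple root of $P\circ T_t$ would be a root of $T_t'$. There $T_t=\pm2$, contrary to $P(\pm2)\neq0$.

For \eqref{eq:dickson}, write $\xi\in\F_Q$ as $z+z^{-1}$, so that $z^Q=z^{\pm1}$. If $\xi\ne\pm2$ there are two choices of $z$, and they occur in just one of the two sums. If $\xi=\pm2$ there is one choice, and it occurs in both.
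\end{proof}

\subsection{Moduli for which $q$ has small order}
The next argument is due to Erd\H{o}s \cite{E}.

\begin{lemma}\label{lem:erdos}
Let $\beta$ be admissible. As $T\to\infty$, there is a positive integer $n=T^{o(1)}$ such that $q^n-1$ has at least $T^{1-\beta-o(1)}$ odd divisors $t\le T$.
\end{lemma}

\begin{proof}
Put $z=\log T/(\log\log T)^2$ and $y=z^{1/\beta}$. Let $\mathcal P$ be the set of primes $\ell\le y$, $\ell\nmid2q$, such that no prime factor of $\ell-1$ exceeds $z$. Then $|\mathcal P|=y^{1-o(1)}$. Let $n$ be the product, over all primes up to $z$, of the largest power of the prime not exceeding $y$. Then $n\le y^z=T^{o(1)}$. For each $\ell\in\mathcal P$ we have $\ell-1\mid n$, and hence $\ell\mid q^n-1$.

Let $h=\lfloor\log T/\log y\rfloor$, so that $h=y^{\beta+o(1)}$ and $y^h=T^{1-o(1)}$. A product of $h$ distinct elements of $\mathcal P$ is an odd divisor of $q^n-1$ not exceeding $T$. The number of such products is at least $(|\mathcal P|/h)^h=T^{1-\beta-o(1)}$.
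\end{proof}

\subsection{A covering lemma}
The following lemma uses the standard mean square method for almost all short intervals. It requires nothing of the set $\mathcal A$ except its size.

\begin{lemma}\label{lem:cover}
For each $\delta\in(0,1)$ there is $\kappa\in(0,1)$ with the following property. Let $1\le Y\le X^{1-\delta}$, and let $\mathcal A$ be a non-empty set of integers in $(Y,2Y]$. Then all but $O_\delta(X^{1-\kappa}\,Y/|\mathcal A|)$ integers $d\in(X,2X]$ can be written as
\begin{equation}\label{eq:rep}
d=am+j,\qquad a\in\mathcal A,\quad m,j\in\Z,\quad 0\le j\le m/2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $X$ is large. For an integer $l\ge3$ and $b=l/(2^l-2)$, van der Corput's method gives $\zeta(1-b+iy)\ll_l|y|^{b/l}\log|y|$ for $|y|\ge2$; see \cite[Theorem 5.14]{T}. Fix $l>2/\delta$. Then $0<b\le\frac12$ and
\begin{equation}\label{eq:zeta}
|\zeta(1-b+iy)|^2\ll_\delta(1+|y|)^{b\delta}\qquad(y\in\R).
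\end{equation}

Fix a smooth function $\phi\ge0$ supported in $[0,1]$ with integral $1$. Put $\Delta=16Y$ and
$$\rho(u):=\sum_{a\in\mathcal A}\sum_{m\ge1}\frac{\phi\big(\Delta(u-\log am)\big)}{am}.$$
Suppose that $d\in(X,2X]$ and that $\rho(u)>0$ for some $u$ with $d-1<e^u\le d$. Then some $a,m$ satisfy
$$0\le e^u-am\le am\,(e^{1/\Delta}-1)\le m/4.$$
Here $m\gg X^\delta$, so $0\le d-am\le m/4+1\le m/2$. Consequently, if $d$ has no representation \eqref{eq:rep}, then $\rho$ vanishes on $(\log(d-1),\log d]$. This interval has length at least $1/(2X)$.

Put $A(s)=\sum_{a\in\mathcal A}a^{-s}$ and $\Phi(s)=\int\phi(v)e^{-sv}\,\d v$. The function $\Phi$ is entire and decays faster than any power in vertical strips. Laplace inversion gives
$$\rho(u)=\frac1{2\pi i\Delta}\int_{\operatorname{Re}s=1}\zeta(1+s)\,A(1+s)\,\Phi(s/\Delta)\,e^{us}\,\d s.$$
We move the line to $\operatorname{Re}s=-b$, passing the pole at $s=0$, and apply Plancherel's theorem. With \eqref{eq:zeta} this gives
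\begin{equation}\label{eq:plancherel}
\int_\R\big|\Delta\rho(u)-A(1)\big|^2e^{2bu}\,\d u\ll_\delta\int_\R\frac{(1+|y|)^{b\delta}\,|A(1-b+iy)|^2}{(1+|y|/Y)^4}\,\d y.
\end{equation}
For $Z\ge Y$, the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK} gives
$$\int_{-Z}^Z|A(1-b+iy)|^2\,\d y\ll Z\,|\mathcal A|\,Y^{2b-2}.$$
Summing over dyadic $Z$, we find that the right side of \eqref{eq:plancherel} is $\ll_\delta|\mathcal A|\,Y^{b\delta+2b-1}$.

Let $N$ be the number of $d\in(X,2X]$ with no representation. Since $A(1)\ge|\mathcal A|/(2Y)$, the left side of \eqref{eq:plancherel} is $\gg NX^{2b-1}|\mathcal A|^2Y^{-2}$. Therefore
$$N\ll_\delta X\Big(\frac YX\Big)^{2b}\,Y^{b\delta}\,\frac{Y}{|\mathcal A|}\le X^{1-b\delta}\,\frac Y{|\mathcal A|},$$
and we may take $\kappa=b\delta$.
\end{proof}

\section{Proofs of Theorems \ref{Thm1} and \ref{Thm2}}

\subsection{Proof of Theorem \ref{Thm1}}
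Write $R=q^n=2t+\eta$ with $\eta=\pm1$. Then $R\ge27$ and $t$ is prime to $2p$.

\smallskip

\noindent\emph{Step 1: the polynomial $D$.} If $z\in\overline\F_q^{\,*}$ has order $N$, the degree of $z+z^{-1}$ over $\F_q$ is the least $h\ge1$ with $q^h\equiv\pm1\pmod N$. Every $h$ with this property is a multiple of the least one.

For $N=t$ the least value is $n$, since $0<q^h\pm1\le R/3+1<t$ when $1\le h<n$. For $N=t^2$ we must therefore have $h=nj$. Now
$$q^{nj}\equiv\eta^j(1+2\eta jt)\pmod{t^2},$$
and this is $\pm1$ modulo $t^2$ exactly when $t\mid j$. Hence $\deg D=nt$, which is odd.

Let $P$ be the minimal polynomial of $\omega^t+\omega^{-t}$, which has degree $n$. The monic polynomial $P\circ T_t$ has degree $nt$ and vanishes at $\omega+\omega^{-1}$. So
$$D=P\circ T_t.$$
Each root of $P$ is $\gamma+\gamma^{-1}$ for some $\gamma$ of odd order $t>1$, and $-\gamma$ has even order. It follows that $P(\pm2)\ne0$ and that $P(x)$ and $P(-x)$ are coprime.

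\smallskip

\noindent\emph{Step 2: the sum over $\F_{q^{2n}}$.} We claim that
\begin{equation}\label{eq:tau2n}
\tau_{2n}(D)=\frac t2+O\big(nR^{1/2}\big).
\end{equation}
Let $Q=R^2$ and $f(z)=\lambda_Q(P(z+z^{-1}))$. We evaluate the two sums in \eqref{eq:dickson}.

As $t$ is odd and divides $Q-1$, it is prime to $Q+1$. By \eqref{eq:weil}, the second sum is
$$\sum_{z^{Q+1}=1}f(z)=\sum_{y\in\F_Q}\big(1-\lambda_Q(y^2-4)\big)\,\lambda_Q\big(P(y)\big)=O(nR).$$

The map $z\mapsto z^t$ is $t$-to-one from $\F_Q^*$ onto its subgroup of order $2(R+\eta)$. Hence the first sum is $t(\Sigma_++\Sigma_-)$, where
$$\Sigma_\pm:=\sum_{z^{R+\eta}=\pm1}f(z).$$
If $z^{R+\eta}=1$, then $y=z+z^{-1}$ lies in $\F_R$. Also $P(y)\ne0$, because $t$ is prime to $R+\eta$. So $P(y)$ is a non-zero square in $\F_Q$, and $\Sigma_+=R+\eta$.

If $z^{R+\eta}=-1$, then $y=z+z^{-1}$ satisfies $y^R=-y$. Fix $\iota\in\F_Q^*$ with $\iota^R=-\iota$. The solutions of $y^R=-y$ are the elements $y=\iota v$ with $v\in\F_R$. For each of them we have $y^2-4\in\F_R^*$ and
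$$\lambda_Q\big(P(y)\big)=\lambda_R\big(P(y)^{R+1}\big)=\lambda_R\big(P(y)P(-y)\big).$$
The two values $z=(y\pm\sqrt{y^2-4})/2$ satisfy $z^R=-z^{-1}$ if $\lambda_R(y^2-4)=1$, and $z^R=-z$ otherwise. Since $z^2\ne1$, they occur in $\Sigma_-$ exactly when $\lambda_R(y^2-4)=\eta$. Thus
$$\Sigma_-=\sum_{v\in\F_R}\big(1+\eta\,\lambda_R(\iota^2v^2-4)\big)\,\lambda_R\big(P(\iota v)P(-\iota v)\big).$$
The polynomials $\iota^2x^2-4$ and $P(\iota x)P(-\iota x)$ lie in $\F_R[x]$, and their product is square-free by Step 1. So $|\Sigma_-|\le4nR^{1/2}$ by \eqref{eq:weil}. Altogether $2R\,\tau_{2n}(D)=tR+O(nR^{3/2})$, which is \eqref{eq:tau2n}.

Since $t=d/n$ and $n\sim\log_qd$, Lemma \ref{lem:fourier} with $k=2n$ now gives \eqref{eq:prime}.

\smallskip

\noindent\emph{Step 3: the other sums.} Suppose that $n\nmid k$, and put $t_k=\gcd(t,q^{2k}-1)$. Since $n$ is odd, $\gcd(n,k)\le n/3$. As $t_k$ divides $q^{2\gcd(n,k)}-1$, we get $t_k\le R^{2/3}$. On a cyclic group of order $q^k\pm1$, the maps $z\mapsto z^t$ and $z\mapsto z^{t_k}$ have the same image and the same kernel. Lemma \ref{lem:dickson} and \eqref{eq:weil} then give
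$$|\tau_k(D)|=|\tau_k(P\circ T_{t_k})|\le\min\big\{q^{k/2},\,nR^{2/3}\big\}.$$
These $k$ contribute $O_\sigma\big((nR^{2/3})^{2-2\sigma}\big)$ to the series in \eqref{eq:explicit}. The term $k=n$ is $O(R^{1-\sigma})$. Since $|\tau_k(D)|\le d$, the terms with $k\ge3n$ contribute $O_\sigma(nR^{5/2-3\sigma})$.

For $\frac12<\sigma<1$ all three bounds are $o(R^{2-2\sigma}/n)$. By \eqref{eq:tau2n}, the remaining term $k=2n$ is asymptotic to $R^{2-2\sigma}/(8n)$. Since $R\sim2d/\log_qd$, this proves \eqref{eq:strip}. \qed

\subsection{Proof of Theorem \ref{Thm2}}
\emph{Step 1: parameters.} Let $B$ be the power of $q$ with $d/(2q)<B\le d/2$. Let $A$ be the largest power of $q$ not exceeding $\max\{q^2,\,W^2/(4pd)\}$. Put $Q=AB=q^k$. For large $d$ we have
$$A\asymp W^2/d,\qquad q^2\le A\le\frac{\sqrt d}{4p},\qquad Q\asymp W^2,\qquad k\asymp\log d.$$
Division with remainder gives integers $m,j$ with
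\begin{equation}\label{eq:division}
d=B+pAm+j,\qquad0\le j<pA.
\end{equation}
Then $m\ge d/(4pA)\ge\sqrt d\geq A$, so $j<pm$. Also $pm\le d/q^2<B$.

Let $\nu=1$ if $p\mid j$, and $\nu=0$ otherwise. For a monic $w\in\F_q[x]$ of degree $m$, define
$$U=w^p+\nu x,\qquad D_1=U+x^{B+j},\qquad D_2=U^A+x^{jA+1},\qquad D=D_1D_2.$$
The polynomials $D_1$ and $D_2$ are monic, of degrees $B+j$ and $pAm$. So $D$ is monic of degree $d$, by \eqref{eq:division}. As $A$ is a power of $p$,
\begin{equation}\label{eq:identity}
D_1^A-D_2=x^{jA}\,(x^Q-x).
\end{equation}

\noindent\emph{Step 2: the values of $D$.} Suppose that
\begin{equation}\label{eq:coprime}
\gcd(D_1,\,x^Q-x)=1.
\end{equation}
Then $D_1$ and $D_2$ are coprime by \eqref{eq:identity}, and neither vanishes at $0$. Their derivatives
$$D_1'=\nu+jx^{B+j-1},\qquad D_2'=x^{jA}$$
are non-zero monomials, by the choice of $\nu$. Hence $D$ is square-free, and $D\in\mathcal H_d$.

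For $\xi\in\F_Q$, identity \eqref{eq:identity} gives $D(\xi)=D_1(\xi)^{A+1}$. This is a non-zero square, because $A$ is odd. Therefore $\tau_k(D)=Q^{1/2}\asymp W$, and Lemma \ref{lem:fourier} gives the required bounds for $M(D)$ and $M_r(D)$.

\smallskip

\noindent\emph{Step 3: counting.} The $p$-th power map is a bijection modulo any prime $P$. So $P\mid D_1$ for exactly one residue class of $w$ modulo $P$. Condition \eqref{eq:coprime} says that $w$ avoids this class for every $P$ whose degree divides $k$.

Let $\Pi$ be the product of those $P$ that have degree at most $k/4$. Then $\deg\Pi\le2Q^{1/4}\ll d^{3/8}$, so $\deg\Pi+k\le m/2$ for large $d$. Fix a class of $w$ modulo $\Pi$ that avoids the forbidden classes. It contains at least $q^{m/2}$ monic polynomials of degree $m$, and these are equidistributed modulo each remaining $P$.

The remaining primes have degree $k$, $k/2$ or $k/3$, and there are at most $q^h/h$ primes of degree $h$. They exclude a proportion at most $6/k\le\frac12$ of our polynomials. Thus at least $\frac12q^{m/2}$ choices of $w$ satisfy \eqref{eq:coprime}. Finally, $D$ is a polynomial of degree $A+1$ in $U$ over $\F_q(x)$, so each $D$ arises from at most $A+1$ choices of $w$. Since $A\le m$ and $m\gg d^2/W^2$, the theorem follows. \qed

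\section{Proof of Theorem \ref{Thm3}}

The next proposition is unconditional. Unlike in Theorem \ref{Thm1}, here $q^n$ may be far larger than $t$. Weil's bound is then too weak, and we use an average instead.

\begin{proposition}\label{prop:main}
Let $n\geq1$ and let $t$ be an odd divisor of $q^n-1$. Suppose that
$$d=p^2(2n+3)\,t\,m+j$$
is odd, where $m,j$ are integers with $0\le j\le m-2n$. Then some $D\in\mathcal H_d$ satisfies $\tau_{2n}(D)\ge t/3-6$.
\end{proposition}

\begin{proof}
Put $R=q^n$ and $Q=R^2$.

\smallskip

\noindent\emph{Step 1: creating the bias.} Choose $w$ uniformly among the monic polynomials of degree $2n+1$, and set
$$P=x+\big((x^2-4)\,w\big)^p.$$
Then $P'=1$ and $P(\pm2)=\pm2$. By Lemma \ref{lem:dickson}, $F=P\circ T_t$ is square-free. It is monic of odd degree $N=p(2n+3)t$.

Let $y\in\F_Q\setminus\{\pm2\}$. Then $P(y)$ is uniformly distributed in the field $\F_q(y)$. If $y\notin\F_R$, then $\F_Q$ has odd degree over $\F_q(y)$, so $\lambda_Q(P(y))$ has mean $0$. If $y\in\F_R$, every element of $\F_q(y)$ is a square in $\F_Q$, so the mean is at least $1-1/q\ge\frac23$. For $y=\pm2$ the mean is $1$. Hence the mean of $\tau_{2n}(F)$ is at least
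$$\frac{2}{3R}\,\#\{\xi\in\F_Q:\ T_t(\xi)\in\F_R\}.$$
Since $t\mid R-1$, there are $t(R+1)$ elements $z\in\F_Q^*$ with $z^{t(R+1)}=1$. For each of them $T_t(z+z^{-1})\in\F_R$. So the set above has at least $tR/2$ elements. We may therefore fix $w$ with
\begin{equation}\label{eq:base}
\tau_{2n}(F)\ge t/3.
\end{equation}

\noindent\emph{Step 2: adjusting the degree.} Let $v$ be a prime of degree $j$, or $v=1$ if $j=0$. Choose $u_1$ uniformly among the monic polynomials of degree $m-j$. Put $u=1+vu_1$, $\psi=x+(u/v)^p$ and
$$D=v^{pN+1}F(\psi)=v\prod_{F(\alpha)=0}\big(u^p+(x-\alpha)v^p\big)\in\F_q[x].$$
Each factor in the product is monic of degree $pm$, is prime to $v$, and has derivative $v^p$. Any two of these factors differ by a non-zero constant multiple of $v^p$. So $D$ is monic and square-free, of degree $pmN+j=d$.

\smallskip

\noindent\emph{Step 3: the bias persists.} Call $\xi\in\F_Q$ good if $\F_q(\xi)=\F_Q$ and $v(\xi)\ne0$. The number of other points is at most $\sum_{h=1}^nq^h+2n\le3R$. If $\xi$ is good, then $u_1(\xi)$ is uniformly distributed in $\F_Q$, because $m-j\ge2n$. Hence so is $\psi(\xi)$.

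Since $pN+1$ is even, $\lambda_Q(D(\xi))=\lambda_Q(F(\psi(\xi)))$ for good $\xi$, and this has mean $\tau_{2n}(F)/R$. At any other point, the mean of $\lambda_Q(D(\xi))$ differs from $\tau_{2n}(F)/R$ by at most $2$. Summing over $\xi$, we find that the mean of $\tau_{2n}(D)$ is at least $\tau_{2n}(F)-6$. The result follows from \eqref{eq:base}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Put $\delta=\varepsilon/(r_0+6)$. By Lemma \ref{lem:fourier}, a large odd $d$ is extremal as soon as
\begin{equation}\label{eq:goal}
\tau_k(D)\ge d^{1-4\delta}\qquad\text{for some }D\in\mathcal H_d\text{ and some }k\le d^{\delta}.
\end{equation}

(i) Apply Lemma \ref{lem:erdos} with $\beta=0.2961$ and $T=X^{0.999}$. Since $0.999\cdot0.7039>0.7$, we obtain $n=X^{o(1)}$ such that $q^n-1$ has at least $X^{0.7}$ odd divisors $t\in[X^{1/2},T]$. For each of them take $m=2n+1$ and $j=0$ in Proposition \ref{prop:main}. The resulting degrees
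$$d=p^2(2n+3)(2n+1)\,t=t\,X^{o(1)}$$
are odd, distinct and at most $X$, and they satisfy \eqref{eq:goal} with $k=2n$.

\smallskip

(ii) Let $\kappa$ be the constant attached to $\delta$ by Lemma \ref{lem:cover}. By Hypothesis S, $\beta=\min\{\delta,\kappa/2\}$ is admissible. Apply Lemma \ref{lem:erdos} with $T=X^{1-2\delta}$, and split the divisors into dyadic ranges. We obtain $n=X^{o(1)}$, a number $T_0\le T$, and a set $\mathcal T\subset(T_0,2T_0]$ of odd divisors of $q^n-1$ with $|\mathcal T|\ge T^{1-\beta-o(1)}$. In particular $T_0\ge X^{1-3\delta-o(1)}$. Put
$$\mathcal A=\{p^2(2n+3)\,t:\ t\in\mathcal T\},\qquad Y=p^2(2n+3)\,T_0.$$
For large $X$ we have $Y\le X^{1-\delta}$ and $Y/|\mathcal A|\le X^{\kappa/2+o(1)}$. By Lemma \ref{lem:cover}, all but $O(X^{1-\kappa/3})$ odd integers $d\in(X,2X]$ have the form
$$d=p^2(2n+3)\,t\,m+j,\qquad t\in\mathcal T,\quad0\le j\le m/2.$$
Here $m\ge X/(3Y)\ge X^\delta/3\ge4n$, so $j\le m-2n$. Proposition \ref{prop:main} gives $D\in\mathcal H_d$ with
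$$\tau_{2n}(D)\ge T_0/3-6\ge d^{1-4\delta}.$$
Since $2n\le d^\delta$, condition \eqref{eq:goal} holds. Summing over dyadic ranges proves (ii) with $\kappa_0=\kappa/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} R. C. Baker and G. Harman, \emph{Shifted primes without large prime factors}, Acta Arith. 83 (1998), 331--361.

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Extreme values of the Riemann zeta function and its argument}, Math. Ann. 372 (2018), 999--1015.

\bibitem{BCDGL} A. Bucur, E. Costa, C. David, J. Guerreiro and D. Lowry-Duda, \emph{Traces, high powers and one level density for families of curves over finite fields}, Math. Proc. Cambridge Philos. Soc. 165 (2018), 225--248.

\bibitem{CCM} E. Carneiro, V. Chandee and M. B. Milinovich, \emph{Bounding $S(t)$ and $S_1(t)$ on the Riemann hypothesis}, Math. Ann. 356 (2013), 939--968.

\bibitem{CDDIR} E. Carneiro, P. Darbar, M. K. Das, T. Ismoilov and A. P. Ramos, \emph{Littlewood's estimates for $L$-functions in the hyperelliptic ensemble}, arXiv preprint, September 2025.

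\bibitem{CS} V. Chandee and K. Soundararajan, \emph{Bounding $|\zeta(\frac12+it)|$ on the Riemann hypothesis}, Bull. London Math. Soc. 43 (2011), 243--250.

\bibitem{DM} P. Darbar and G. Maiti, \emph{Large values of quadratic Dirichlet $L$-functions over monic irreducible polynomial in $\F_q[t]$}, Proc. Amer. Math. Soc. 152 (2024).

\bibitem{E} P. Erd\H{o}s, \emph{On pseudoprimes and Carmichael numbers}, Publ. Math. Debrecen 4 (1956), 201--206.

\bibitem{FGH} D. W. Farmer, S. M. Gonek and C. P. Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. 609 (2007), 215--236.

\bibitem{FJ} D. Fiorilli and F. Jouve, \emph{Unconditional Chebyshev biases in number fields}, J. \'Ec. polytech. Math. 9 (2022), 671--679.

\bibitem{Flo} A. Florea, \emph{The fourth moment of quadratic Dirichlet $L$-functions over function fields}, Geom. Funct. Anal. 27 (2017), 541--595.

\bibitem{GV} G. van der Geer and M. van der Vlugt, \emph{Kummer covers with many points}, Finite Fields Appl. 6 (2000), 327--341.

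\bibitem{G} A. Granville, \emph{Smooth numbers: computational number theory and beyond}, in Algorithmic Number Theory, MSRI Publ. 44, Cambridge Univ. Press, 2008, 267--323.

\bibitem{H} A. M. Hossain, \emph{Extreme values of quadratic Dirichlet $L$-functions over monic irreducible polynomials in $\F_q[t]$}, arXiv:2609.18452.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Li} W. Li, \emph{Vanishing of hyperelliptic $L$-functions at the central point}, J. Number Theory 191 (2018), 85--103.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{L} J. E. Littlewood, \emph{On the zeros of the Riemann zeta-function}, Proc. Cambridge Philos. Soc. 22 (1924), 295--318.

\bibitem{Mon} H. L. Montgomery, \emph{Extreme values of the Riemann zeta function}, Comment. Math. Helv. 52 (1977), 511--518.

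\bibitem{O} OpenAI, preprint on smooth shifted primes, \texttt{github.com/openai/math}, 2026 (not consulted; not used in any proof).

\bibitem{P} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. 118 (2003), 353--373.

\bibitem{Ros} M. Rosen, \emph{Number Theory in Function Fields}, Springer, 2002.

\bibitem{TS} J. Tate and I. R. Shafarevich, \emph{The rank of elliptic curves}, Dokl. Akad. Nauk SSSR 175 (1967), 770--773.

\bibitem{TTV} W. Tautz, J. Top and A. Verberkmoes, \emph{Explicit hyperelliptic curves with real multiplication and permutation polynomials}, Canad. J. Math. 43 (1991), 1055--1064.

\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ. Press, 1986.

\bibitem{U} D. Ulmer, \emph{$L$-functions with large analytic rank and abelian varieties with large algebraic rank over function fields}, Invent. Math. 167 (2007), 379--408.

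\end{thebibliography}

\end{document}
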